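\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cla}{{\cal A}}
\newcommand{\clb}{{\cal B}}
\newcommand{\clh}{{\cal H}}
\newcommand{\clm}{{\cal M}}
\newcommand{\cln}{{\cal N}}
\newcommand{\clq}{{\cal Q}}
\newcommand{\cls}{{\cal S}}
\newcommand{\ot}{\otimes}
\newcommand{\ota}{\otimes_{\rm alg}}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf Counterexamples in the theory of quantum isometry groups\\ of metric spectral triples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
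\end{center}

\begin{abstract}
We construct a regular, finitely summable spectral triple on an AF algebra $\cla$ which defines a compact quantum metric space, and for which every element of $\cla''$ having bounded commutator with the Dirac operator is smooth. Its quantum group of orientation preserving isometries exists and leaves $\cla$ stable, but it has no $C^*$-action and is not a matrix quantum group. Moreover, the category of those quantum isometries which do give $C^*$-actions has no universal object. Thus the counterexamples of Bhowmick and Goswami survive the hypotheses which yield automatic continuity for classical groups. Under these hypotheses we prove that the action is continuous if the dual quantum group has the approximation property, if $\cla$ is commutative, or if $\cla$ is subhomogeneous and the quantum group is of Kac type.
\end{abstract}

\section{Introduction}

Quantum isometry groups were introduced by Goswami \cite{G1} and developed by Bhowmick and Goswami \cite{BG1}, as a counterpart for noncommutative manifolds of the quantum symmetry groups of finite structures due to Wang, Bichon and Banica (\cite{Wang}, \cite{Bic}, \cite{Ban}). Let $(\cla^\infty,\clh,D)$ be a spectral triple and let $\cla$ be the norm closure of $\cla^\infty$. An orientation preserving quantum isometry is a unitary representation $U$ of a compact quantum group which commutes with $D$ and for which $\ad_U$ preserves the von Neumann algebra $\cla''$. The universal one, if there is one, gives the quantum group $QISO^+(D)$. After a volume form $\tau_R$ has been fixed there is always a universal one, and it gives $QISO^+_R(D)$.

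This definition is measure-theoretic, and it leads to three questions. Is $\cla$ stable under the slices $(\id\ot\phi)\circ\ad_U$? If it is, must $\ad_U$ be a $C^*$-action? Is there a universal object among the isometries which are $C^*$-actions? The first two were raised in \cite[Section 3]{G2}, and the third is due to Wang (see \cite{BG2}). Positive answers are known in the presence of a good Laplacian \cite{BG1}, or of a suitable Lie group action with finite multiplicities \cite{G2}. In \cite{BG2}, Bhowmick and Goswami answered the first and third questions in the negative, using the spectral triple of Chakraborty and Pal \cite{CP} on the Podle\'s sphere. They also found that its quantum isometry group is not a matrix quantum group. A similar lack of a universal compact isometry group is noted in \cite{FGS} for a spectral triple on the Toeplitz algebra.

For a manifold, automatic continuity comes from two facts. A measurable function having bounded commutator with $D$ is continuous (Sobolev), and the Lipschitz ball is compact modulo constants (Arzel\`a--Ascoli). Both make sense for any spectral triple, and we call them (S) and (M). Condition (M) says that Connes' distance makes $\cla$ a compact quantum metric space in the sense of Rieffel \cite{Rie}, and it makes the classical isometry group compact (see \cite{BCFL}). The example of \cite{BG2} satisfies neither condition: all bounded functions of $|D|$ lie in $\cla''$, and the eigenprojections of $|D|$ lie in $\cla$. Accordingly, the discontinuity found there is already visible at a character of $QISO^+(D)$, that is, at a classical isometry. It is therefore natural to ask whether (S) and (M) together restore automatic continuity.

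We show in this article that they do not. We construct a spectral triple which satisfies (S) and (M), is regular, and is $s$-summable for every $s>0$, on an AF algebra all of whose irreducible representations are finite dimensional (Theorem \ref{triple}). All three conclusions of \cite{BG2} hold for it, for every choice of volume form: $QISO^+(D)$ has no $C^*$-action, it is not a matrix quantum group, and Wang's category has no universal object (Theorem \ref{main} and Corollary \ref{wang}). Since $\cla$ is stable in this example, the second question has a negative answer as well. We also show that no much simpler example exists (Theorem \ref{positive}). Under (S) and (M), continuity can fail only if $\cla$ is noncommutative and the dual of the quantum group lacks the approximation property. For $QISO^+_I(D)$ it can fail only if the irreducible representations of $\cla$ have unbounded dimension.

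The construction uses several known ideas. Almost orthogonal finite subgroups go back to Dymara and Januszkiewicz \cite{DJ}. Lemma \ref{eight} is a variant of estimates of Ershov and Jaikin-Zapirain \cite{EJ}, and elementary groups over large matrix rings were exploited by Kassabov \cite{Kas}. Measures which escape to infinity and yet converge against Schur multipliers are due to Lafforgue and de la Salle \cite{LS}, and products of averages over root subgroups were used by Oppenheim \cite{Opp}. Our discontinuous element resembles the ghost projections of \cite{HLS}, and $D$ is a sum of finite dimensional blocks as in Christensen and Ivan \cite{CI}. The main difficulty is to give such a projection a bounded commutator with an equivariant operator whose Lipschitz ball is compact. For this we need consecutive measures which differ only in their rightmost convolution factor (Proposition \ref{chain}), so that they can be compared by an intertwiner (Lemma \ref{link}).

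\section{Notation and preliminaries}

\subsection{Compact quantum groups and quantum isometries}

For a compact quantum group (CQG) $(\cls,\Delta)$, with $\cls$ separable, we write $h$ for the Haar state and $\cls_0$ for the dense Hopf $*$-algebra, with counit $\epsilon$ and antipode $\kappa$ (see \cite{Wor}). It is a matrix quantum group if $\cls_0$ is finitely generated. It is of Kac type if $h$ is a trace, or equivalently $\kappa^2=\id$. A $C^*$-action on $\cla$ is a unital $*$-homomorphism $\alpha:\cla\to\cla\ot\cls$ such that $(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$ and $\alpha(\cla)(1\ot\cls)$ is total in $\cla\ot\cls$. These conditions hold if $\alpha$ restricts to a Hopf algebraic coaction of $\cls_0$ on a dense $*$-subalgebra.

All spectral triples are unital and have compact resolvent. We use the definitions of \cite{BG1}, \cite{BG2}. For a unitary representation $U:\clh\to\clh\ot\cls$, let $\widetilde U$ be the associated unitary on the Hilbert module $\clh\ot\cls$, and put $\ad_U(x)=\widetilde U(x\ot1)\widetilde U^*$. The objects of ${\bf Q}'(D)$ are the pairs $(\cls,U)$ such that $U$ commutes with $D$ and $(\id\ot\phi)\ad_U(\cla^\infty)\subset\cla''$ for all states $\phi$. A morphism from $(\cls,U)$ to $(\cls',U')$ is a CQG morphism $\Phi:\cls\to\cls'$ with $(\id\ot\Phi)U=U'$, and universal means initial. We denote by $\clq\subset\cls$ the Woronowicz subalgebra generated by the matrix coefficients of $\ad_U(\cla^\infty)$.

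If $R$ is positive, invertible and commutes with $D$, then ${\bf Q}'_R(D)$ is the full subcategory where $\ad_U$ preserves $\tau_R={\rm Tr}(R\,\cdot)$ on the rank one operators formed from eigenvectors of $D$. By \cite{BG1} it has a universal object, whose subalgebra $\clq$ is $QISO^+_R(D)$. When ${\bf Q}'(D)$ has a universal object, $QISO^+(D)$ is defined in the same way.

\subsection{The Sobolev and metric conditions}

For $x\in\clb(\clh)$ put $L(x)=\sup_{t\ne0}|t|^{-1}\|[e^{itD},x]\|$. This is $\|[D,x]\|$ if $x$ preserves the domain of $D$ and the commutator is bounded, and it is infinite otherwise. Our two conditions are the following.
\begin{itemize}
\item[(S)] Every $x\in\cla''$ with $L(x)<\infty$ belongs to $\cla$.
\item[(M)] The image of $\{a\in\cla:L(a)\le1\}$ in $\cla/\IC1$ is totally bounded.
\end{itemize}
By \cite{Rie}, (M) means that the distance $\sup\{|\phi(a)-\psi(a)|:L(a)\le1\}$ metrizes the weak$^*$ topology on the states of $\cla$. The triple is regular if $\cla^\infty$ and $[D,\cla^\infty]$ lie in the domain of all powers of the derivation $[|D|,\cdot\,]$.

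\subsection{Gradings and finite groups}

Let $\Gamma$ be a countable group. A $\Gamma$-grading of a Hilbert space is an orthogonal decomposition indexed by $\Gamma$. It defines a unitary representation of the CQG $C^*(\Gamma)$, by $Uv=v\ot g$ for $v$ of degree $g$. For $S,S'\subset\Gamma$ we grade $\ell^2(S)$ and $\ell^2(S)\ot\ell^2(S')$ by $\deg\delta_x=x$ and $\deg(\delta_x\ot\delta_y)=xy$.

Let $\theta:\Gamma\to N$ be a quotient map, possibly the identity, and let $P_r$ be the projection onto the degrees in $\theta^{-1}(r)$. The $\theta$-components of an operator $a$ are
$$a^{[s]}=\sum_{r\in N}P_{sr}aP_r\qquad(s\in N).$$
The map $a\mapsto a^{[s]}$ is contractive and commutes with multiplication on either side by degree preserving operators. On $\ell^2(S)$ it keeps the matrix entries $a(x,y)$ with $\theta(xy^{-1})=s$. We have $(a\ot1)^{[s]}=a^{[s]}\ot1$ and $(a^{[s]})^*=(a^*)^{[s^{-1}]}$.

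Finitely supported measures are regarded as elements of the group algebra, so that their product is convolution. For a finite group $K$, the uniform probability measure $p_K$ is a projection in the $C^*$-algebra $\IC[K]$. The Fourier algebra norm of a function on $K$ is
$$\|f\|_K=\sup\Big\{\Big|\sum_kc(k)f(k)\Big|:c\in\IC[K],\ \|c\|\le1\Big\}=\sum_\pi d_\pi\|\hat f(\pi)\|_1 ,$$
where $\pi$ runs over the irreducible representations, $d_\pi=\dim\pi$ and $\hat f(\pi)=|K|^{-1}\sum_kf(k)\pi(k)^*$. This norm is submultiplicative, and invariant under translations and complex conjugation.

\begin{lmma}\label{quasi}
Let $K^\circ$ be a normal subgroup of a finite group $K$, and suppose that all nontrivial irreducible representations of $K^\circ$ have dimension at least $d$. Let $\sigma$ be a probability measure on $K$ with $\|\sigma-p_K\|\le\varepsilon$. If $\|f\|_K\le1$ and $f^\circ(x)$ is the average of $f$ over $xK^\circ$, then $\int|f-f^\circ|^2d\sigma\le d^{-1}+4\varepsilon$.
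\end{lmma}

\pf Since $\|\,|f-f^\circ|^2\|_K\le4$, replacing $\sigma$ by $p_K$ changes the integral by at most $4\varepsilon$. By Plancherel's formula, $\int|f-f^\circ|^2dp_K$ is the sum of $d_\pi\|\hat f(\pi)\|_2^2$ over those $\pi$ which are nontrivial on $K^\circ$. These have $d_\pi\ge d$, so the sum is at most $d^{-1}\sum_\pi(d_\pi\|\hat f(\pi)\|_1)^2\le d^{-1}$. \qed

\section{A chain of finite groups}

For a unital ring $F$ and $a\ne b$ in $\{1,\dots,6\}$, let $x_{ab}(r)$ be the elementary matrix with entry $r$ at $(a,b)$. Put $X_{ab}(F)=\{x_{ab}(r):r\in F\}$, and let $EL_6(F)$ be the group generated by all these subgroups. We shall use the eight arrows
\begin{equation}\label{arrows}
14,\ 52,\qquad12,\ 23,\ 31,\qquad45,\ 56,\ 64 .
\end{equation}
They form a strongly connected directed graph in which no two arrows are opposite.

\begin{lmma}\label{eight}
Let $F$ be a finite ring with a unital subring $F_0\cong M_d(\IF_2)$, $d\ge8$. For each arrow $ab$ in (\ref{arrows}) let $F_{ab}\supset F_0$ be a subring, and suppose that these generate $F$. Let $p_1,\dots,p_8$ be the uniform measures on the groups $X_{ab}(F_{ab})$, in the order (\ref{arrows}). Then
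$$\|p_1\cdots p_8-p_{EL_6(F)}\|\le112\cdot2^{-d/2}.$$
\end{lmma}

\pf Let $G$ be generated by the eight groups. For distinct $a,b,c$ we have $[x_{ab}(r),x_{bc}(s)]=x_{ac}(rs)$. By strong connectedness $G$ contains every $x_{ab}(1)$, and hence every permutation matrix, as the characteristic is $2$. So $\{r:x_{ab}(r)\in G\}$ is independent of $a,b$ and is a subring. Thus $G=EL_6(F)$.

Put $\varepsilon=2^{-d/2}$. We claim that any two $P,P'$ of the eight groups satisfy
\begin{equation}\label{angle}
\|p_Pp_{P'}-p_{\langle P,P'\rangle}\|\le\varepsilon .
\end{equation}
This is clear if they commute. Otherwise, taking adjoints if necessary, $P=X_{ab}(F_{ab})$ and $P'=X_{bc}(F_{bc})$ with $a\ne c$. The elements $x_{ac}(rs)$, for $r\in F_{ab}$ and $s\in F_{bc}$, are central in $\langle P,P'\rangle$, so they act by scalars $\chi(rs)$ in an irreducible representation. If all these scalars are $1$, the left side of (\ref{angle}) vanishes in that representation. If not, the set $Z$ of $s\in F_{bc}$ with $\chi(F_{ab}s)=\{1\}$ is a proper left $F_0$-submodule, and so has index at least $2^d$. The commutation relation gives $p_Px_{bc}(s)p_P=0$ in this representation for $s\notin Z$. Hence $\|p_Pp_{P'}p_P\|\le2^{-d}$ there, while $p_{\langle P,P'\rangle}$ acts as $0$. This proves (\ref{angle}).

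Let $r_i=1-p_i$ and $\Sigma=\sum_ir_i$. For $i\ne k$, (\ref{angle}) gives $p_i+p_k\le1+\varepsilon$ on the orthogonal complement of the common fixed vectors. Therefore $(r_i+r_k)^2\ge(1-\varepsilon)(r_i+r_k)$, that is, $r_ir_k+r_kr_i\ge-\varepsilon(r_i+r_k)$. Summing, we get $\Sigma^2\ge(1-7\varepsilon)\Sigma\ge\frac12\Sigma$. The kernel projection of $\Sigma$ is $p_G$. Also $\|[p_i,p_k]\|\le2\varepsilon$, so $\|r_ip_1\cdots p_8\|\le2(i-1)\varepsilon$. It follows that
$$\|p_1\cdots p_8-p_G\|=\|(1-p_G)p_1\cdots p_8\|\le2\|\Sigma p_1\cdots p_8\|\le112\,\varepsilon.$$
\qed

For $k\ge1$ let $E_k=M_2(\IF_2)^{\ot k}$, with the tensor factors indexed by $\IZ/k\IZ$, and let $E=\prod_kE_k$. For $i\in\IZ$ let $\iota_i:M_2(\IF_2)\to E$ be the unital embedding whose $k$-th coordinate uses the factor $i$ mod $k$. The cyclic shifts of the spaces $(\IF_2^2)^{\ot k}$ define a unit $t\in E$ with $t\iota_i(x)t^{-1}=\iota_{i+1}(x)$. For an interval $I$ of $n$ integers, let $F(I)$ be the subring generated by the images of $\iota_i$, $i\in I$. Then $tF(I)t^{-1}=F(I+1)$.

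The ring $F(I)$ projects onto $E_k$ for $k<n$, and its projection to $\prod_{k\ge n}E_k$ is a copy of $M_{2^n}(\IF_2)$. These $n$ quotients are simple and pairwise nonisomorphic. By the Chinese remainder theorem,
\begin{equation}\label{crt}
F(I)=E_1\times\cdots\times E_{n-1}\times M_{2^n}(\IF_2).
\end{equation}
Put $G_k=EL_6(E_k)=GL_6(E_k)\cong SL_{6\cdot2^k}(\IF_2)$. Let $N_j=G_1\times\cdots\times G_j$, a direct factor of $GL_6(E)=\prod_kG_k$, and let $\theta_j$ be the projection onto it.

Let $I_n=\{-\lceil n/2\rceil,\dots,\lfloor n/2\rfloor-1\}$. Put $w_n={\rm diag}(1,1,1,t,t,t)$ for odd $n$ and $w_n=1$ for even $n$. We define finite subgroups of $GL_6(E)$ by
$$K_n=w_nEL_6(F(I_n))w_n^{-1},\qquad J_n=w_nX_{14}(F(I_n))X_{52}(F(I_n))w_n^{-1},$$
and we put $C_n=K_n\cap K_{n+1}$ and $K_n^{(j)}=K_n\cap\ker\theta_j$.

\begin{ppsn}\label{chain}
For $n\ge6$ the following hold.
\begin{itemize}
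\item[(a)] $J_{n-1}$ and $J_n$ commute, $J_n\subset K_n$ and $J_{n-1}\subset K_{n+1}$.
\item[(b)] For $1\le j<n$ we have $K_n=N_j\times K_n^{(j)}$, and the nontrivial irreducible representations of $K_n^{(j)}$ have dimension at least $2^j$. In particular $N_j\subset C_n$.
\item[(c)] $\|p_{J_n}p_{C_n}-p_{K_n}\|\le2^{-n}$ and $\|p_{J_{n-1}}p_{C_n}-p_{K_{n+1}}\|\le2^{-n}$.
\end{itemize}
\end{ppsn}

\pf (a) All the $J_n$ lie in the abelian group $X_{14}(E)X_{52}(E)$. Moreover $w_{n-1}=w_{n+1}$ and $I_{n-1}\subset I_{n+1}$.

(b) The splitting follows from (\ref{crt}), which also shows that $K_n^{(j)}\cong G_{j+1}\times\cdots\times G_n$. For $m\ge3$ the simple group $SL_m(\IF_2)$ contains a copy of $\IF_2^{m-1}$ whose normalizer permutes its nontrivial characters transitively. So its nontrivial representations have dimension at least $2^{m-1}-1$.

(c) Put $I_n'=I_n+1$ for odd $n$ and $I_n'=I_n-1$ for even $n$. Then $I_n\cap I_n'=I_{n-1}$ and $I_n\cup I_n'=I_{n+1}$. Let $Y(I,I')$ be generated by the groups $X_{ab}(F(I))$ for $ab=12,23,31$ and $X_{ab}(F(I'))$ for $ab=45,56,64$. Then
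$$w_nY(I_n,I_n)w_n^{-1}=w_{n+1}Y(I_n,I_n')w_{n+1}^{-1},$$
so this group is contained in $C_n$.

The projection $p_{N_{n-2}}$ is central and dominates $p_{C_n}$, $p_{K_n}$ and $p_{K_{n+1}}$. Both norms may therefore be computed modulo $N_{n-2}$, that is, over the ring $\prod_{k\ge n-1}E_k$. There $F(I_{n-1})$ becomes $F_0\cong M_d(\IF_2)$ with $d=2^{n-1}$.

For the first estimate, apply Lemma \ref{eight} with the image of $F(I_n)$ on all eight arrows, and conjugate by $w_n$. For the second, use the images of $F(I_{n-1})$, $F(I_n)$ and $F(I_n')$ on the three sets of arrows in (\ref{arrows}), and conjugate by $w_{n+1}$. Let $(J,K)$ be $(J_n,K_n)$ in the first case and $(J_{n-1},K_{n+1})$ in the second. In either case $p_1p_2=p_J$ and $p_3\cdots p_8p_{C_n}=p_{C_n}$. Thus $p_Jp_{C_n}-p_K=(p_1\cdots p_8-p_K)p_{C_n}$, which has norm at most $112\cdot2^{-2^{n-2}}\le2^{-n}$. \qed

From now on $n\ge6$. Let $m_n=p_{J_{n-1}}p_{J_n}p_{C_n}$. By (a),
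\begin{equation}\label{two}
m_n=p_{J_n}\,(p_{J_{n-1}}p_{C_n}),\qquad m_{n+1}=p_{J_n}\,(p_{J_{n+1}}p_{C_{n+1}}).
\end{equation}
By (c), both brackets are probability measures on $K_{n+1}$ within $2^{-n}$ of $p_{K_{n+1}}$. In particular $m_n$ is supported in $K_nK_{n+1}$.

\section{A metric spectral triple on an AF algebra}

Let $\Omega$ be the direct sum of countably many copies of $\IZ_2$, and let $\Omega_n$ be the sum of the first $n$ copies. Put
$$\Gamma=\langle K_n:n\ge6\rangle\times\Omega .$$
This group is countable and residually finite. The factor $\Omega$ serves only to make the quantum isometry group fail to be a matrix quantum group. We extend $\theta_j$ to $\Gamma$ trivially on $\Omega$. Put
$$B_n=(K_nK_{n+1}K_n)\times\Omega_n,\qquad S_n=B_nB_n^{-1},\qquad H_n=\ell^2(S_n).$$
Let $\mu_n$ be the probability measure $(1-4^{-n})m_n+4^{-n}|S_n|^{-1}1_{S_n}$, and let $\xi_n=\sqrt{\mu_n}\in H_n$. This unit vector vanishes nowhere on $S_n$ and is invariant under right translation by $N_{n-2}$. Moreover,
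\begin{equation}\label{close}
\|\xi_n-\sqrt{m_n}\|\le\|\mu_n-m_n\|_{\ell^1}^{1/2}\le2^{1-n}.
\end{equation}

Let $\clm_n\subset\clb(H_n)$ be the commutant of the right translations by $N_{n-2}$. Let
$$\clm=\IC\oplus\prod_{n\ge6}\clm_n$$
be the von Neumann algebra of bounded families $a=(a_\infty,(a_n))$. It is stable under taking $\theta$-components in each summand, where the summand $\IC$ has trivial degree. We denote by $q\in\clm$ the projection with $q_\infty=0$ and $q_n=|\xi_n\rangle\langle\xi_n|$.

The Dirac operator will be assembled from degree preserving operators of two kinds, each acting between two finite dimensional graded representations of $\clm$.

\medskip\noindent
{\it First kind.} For each $n$, let $b$ run over a countable dense set of contractions on $\ell^2(B_n)$. Define $T_{n,b}:H_n\ot\ell^2(B_n)\to\ell^2(B_n)$ by
$$T_{n,b}(\delta_g\ot\delta_y)=\xi_n(g)^{-1}b(gy,y)\,\delta_{gy},$$
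read as $0$ if $gy\notin B_n$. An element $a\in\clm$ acts by $a_n\ot1$ on the source and by the scalar $a_\infty$ on the target. For a function $\varphi$ on $S_n$,
\begin{equation}\label{schur}
v\mapsto T_{n,b}(\varphi\xi_n\ot v)\quad\mbox{has the matrix}\quad\big(\varphi(xy^{-1})b(x,y)\big)_{x,y\in B_n}.
\end{equation}

\noindent
{\it Second kind.} Fix $n$, and write $K=K_{n+1}$ and $\rho=p_{J_n}p_K$. For $m=m_n$ or $m=m_{n+1}$ we have $mp_K=\rho$ by (\ref{two}). Hence the formula
$$\delta_z\mapsto\sum_{k\in K}\Big(\frac{m(zk^{-1})}{|K|\rho(z)}\Big)^{1/2}\delta_{zk^{-1}}\ot\delta_k\qquad(z\in J_nK)$$
defines degree preserving isometries $V$ and $V'$ from $\ell^2(J_nK)$ into $H_n\ot\ell^2(K)$ and $H_{n+1}\ot\ell^2(K)$ respectively. Put $T_n=2^nV'V^*$. An element $a\in\clm$ acts by $a_n\ot1$ on the source and by $a_{n+1}\ot1$ on the target.

\medskip
For $a\in\clm$ let $L_0(a)$ be the supremum of $\|Ta-aT\|$ and $\|Ta^*-a^*T\|$ over all operators $T$ of both kinds. We define
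$$\cla^\infty=\{a\in\clm:L_0(a)<\infty\},$$
a unital $*$-algebra, and we let $\cla$ be its norm closure. Since $\sup_b\|T_{n,b}\|<\infty$ for each $n$, every $\clm_n$ is contained in $\cla^\infty$. Hence $\cla^\infty$ is weak$^*$ dense in $\clm$. Since the operators $T$ preserve degrees,
\begin{equation}\label{comp}
L_0(a^{[s]})\le L_0(a)
\end{equation}
for every quotient map $\theta$ and every $\theta$-component.

\begin{lmma}\label{link}
We have $q\in\cla^\infty$. Moreover, for all $a\in\clm$,
$$|\langle\xi_n,a_n\xi_n\rangle-\langle\xi_{n+1},a_{n+1}\xi_{n+1}\rangle|\le2^{-n}(L_0(a)+8\|a\|).$$
\end{lmma}

\pf By (\ref{schur}) with $\varphi=1$, we have $\|T_{n,b}q-qT_{n,b}\|=\|b\|\le1$.

For the second kind, let $v_0=|K|^{-1/2}1_K$, $\zeta=\sqrt{m_n}\ot v_0$ and $\zeta'=\sqrt{m_{n+1}}\ot v_0$. Directly from the definitions, $V\sqrt\rho=\zeta$, $V'\sqrt\rho=\zeta'$, and
$$V^*(\sqrt{m_n}\ot v)(z)=(|K|\rho(z))^{-1/2}(m_n*v)(z).$$
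Write $m_n=p_{J_n}\sigma$ as in (\ref{two}), and let $v\perp v_0$. Then $v'=\sigma*v\in\ell^2(K)$ satisfies $\|v'\|\le2^{-n}\|v\|$. Since $\sum_{k\in K}p_{J_n}(zk^{-1})=|K|\rho(z)$, the Cauchy--Schwarz inequality gives
$$|(p_{J_n}*v')(z)|^2\le|K|\rho(z)\sum_{k\in K}p_{J_n}(zk^{-1})|v'(k)|^2 .$$
Summing over $z$, we obtain $\|V^*(\sqrt{m_n}\ot v)\|\le2^{-n}\|v\|$. The same argument applies to $V'$ and $m_{n+1}$.

Let $q_n^0$ be the projection onto $\IC\sqrt{m_n}$. We have shown that both $V'V^*(q_n^0\ot1)$ and $(q_{n+1}^0\ot1)V'V^*$ are within $2^{-n}$ of $|\zeta'\rangle\langle\zeta|$. By (\ref{close}), $\|q_n-q_n^0\|\le2^{1-n}$. Hence $\|T_nq-qT_n\|\le6$, and $L_0(q)\le6$.

Finally, $V'V^*\zeta=\zeta'$ and $VV'^*\zeta'=\zeta$, so
$$2^{-n}\langle\zeta',(T_na-aT_n)\zeta\rangle=\langle\sqrt{m_n},a_n\sqrt{m_n}\rangle-\langle\sqrt{m_{n+1}},a_{n+1}\sqrt{m_{n+1}}\rangle .$$
Together with (\ref{close}) this gives the inequality. \qed

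For $1\le j\le n-2$, define $W_{n,j}:\ell^2(N_j)\to H_n$ by
$$W_{n,j}f=|N_j|^{1/2}(f\circ\theta_j)\,\xi_n.$$
As $\mu_n$ is right $N_j$-invariant, this is an isometry which intertwines the right translations by $N_j$.

\begin{lmma}\label{range}
Let $a\in\clm$ with $a_\infty=0$ and $L_0(a)\le1$. Then $\|a\|\le1$, and for $1\le j\le n-2$,
$$\|(1-W_{n,j}W_{n,j}^*)a_n\|\le3\cdot2^{-j/2}.$$
\end{lmma}

\pf Let $v\in H_n$ be a unit vector and write $a_nv=\varphi\xi_n$. By (\ref{schur}) and density, the matrix $(\varphi(xy^{-1})b(x,y))$ is a contraction for every contraction $b$ on $\ell^2(B_n)$. Taking matrix units for $b$, we get $|\varphi|\le1$ on $S_n$. So $\|a_n\|\le1$.

Suppose that $K$ is a finite subgroup and that $xK$ and $y^{-1}K$ are contained in $B_n$. Given a contraction $c\in\IC[K]$, take $b(xk,y^{-1}k')=c(kk'^{-1})$ for $k,k'\in K$, with all other entries zero. Pairing with the normalized indicator functions of the two cosets gives $|\sum_kc(k)\varphi(xky)|\le1$. In particular,
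\begin{equation}\label{fourier}
\|\varphi(x\,\cdot)\|_{K_{n+1}}\le1\quad(x\in K_n),\qquad\|\varphi(\cdot\,y)\|_{K_n}\le1\quad(y\in K_{n+1}).
\end{equation}

For $g\in K_nK_{n+1}$ let $\varphi_1(g)$ be the average of $\varphi$ over $gK_{n+1}^{(j)}$. Apply Lemma \ref{quasi} on $K_{n+1}$ to $\varphi(x\,\cdot)$ and the measure $p_{J_{n-1}}p_{C_n}$, and average over $x\in J_n$. By Proposition \ref{chain} and (\ref{two}), we get
$$\int|\varphi-\varphi_1|^2dm_n\le2^{-j}+4\cdot2^{-n}\le2^{1-j}.$$
The second half of (\ref{fourier}) gives $\|\varphi_1\|_{K_n}\le1$. On $K_n$, the average of $\varphi_1$ over the cosets of $K_n^{(j)}$ has the form $f\circ\theta_j$, where $f$ is a function on $N_j$ with $|f|\le1$. Put $\psi=|\varphi_1-f\circ\theta_j|^2$ on $K_nK_{n+1}$. Lemma \ref{quasi}, now on $K_n$, gives
$$\int\psi\,d(p_{J_n}p_{C_n})\le2^{1-j}.$$

The function $\psi$ is right invariant under $K_{n+1}^{(j)}$, and $C_nK_{n+1}^{(j)}=K_{n+1}$. Right convolution by $p_{K_{n+1}^{(j)}}$ therefore turns both $m_n$ and $p_{J_n}p_{C_n}$ into $p_{J_n}p_{K_{n+1}}$, without changing the integral of $\psi$. Hence $\int\psi\,dm_n\le2^{1-j}$, and so $\int|\varphi-f\circ\theta_j|^2dm_n\le8\cdot2^{-j}$. Passing from $m_n$ to $\mu_n$ adds at most $4^{1-n}\le2^{-j}$. Thus $a_nv$ is within $3\cdot2^{-j/2}$ of $(f\circ\theta_j)\xi_n$, which is in the range of $W_{n,j}$. \qed

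Let $\lambda$ be the left regular representation of $N_j$. A comparison of matrix entries gives, for the $\theta_j$-components,
\begin{equation}\label{qs}
W_{n,j}\lambda_sW_{n,j}^*=|N_j|\,q_n^{[s]}\qquad(s\in N_j).
\end{equation}
For $l\ge\max(6,j+2)$, let $\cla_{j,l}$ be the linear span of $1$, the algebras $\clm_n$ with $n\le l$, and the $\theta_j$-components of $q$. By (\ref{qs}) this is a finite dimensional $C^*$-algebra. It is contained in $\cla^\infty$, by Lemma \ref{link} and (\ref{comp}). These algebras increase with $j$ and $l$.

\begin{ppsn}\label{compact}
The set $\{a\in\clm:a_\infty=0,\ L_0(a)\le1\}$ is totally bounded in norm, and $\cla$ is the closure of $\bigcup_{j,l}\cla_{j,l}$. All irreducible representations of $\cla$ are finite dimensional.
\end{ppsn}

\pf Let $a$ belong to this set, fix $j$ and $l$, and put $\beta_n=W_{n,j}^*a_nW_{n,j}$ for $n\ge l$. Lemma \ref{range}, applied to $a$ and $a^*$, gives
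$$\|a_n-W_{n,j}\beta_nW_{n,j}^*\|\le6\cdot2^{-j/2}.$$
The operator $\beta_n$ commutes with right translations, so $\beta_n=\sum_s\beta_n(s)\lambda_s$, where
$$\beta_n(s)=\frac1{|N_j|}\sum_{r\in N_j}\langle\delta_{sr},\beta_n\delta_r\rangle=\langle\xi_n,a_n^{[s]}\xi_n\rangle .$$
Lemma \ref{link}, applied to $a^{[s]}$, gives $|\beta_n(s)-\beta_{n+1}(s)|\le9\cdot2^{-n}$. Hence $\|\beta_n-\beta_l\|\le18|N_j|2^{-l}$ for all $n\ge l$. Replacing $a_n$ by $W_{n,j}\beta_lW_{n,j}^*$ for all $n>l$, we see that
$${\rm dist}(a,\cla_{j,l})\le6\cdot2^{-j/2}+18|N_j|2^{-l}.$$
The right side is independent of $a$, and is small if we choose first $j$ and then $l$ large. Since $\|a\|\le1$, the first two assertions follow.

The $c_0$-direct sum of the $\clm_n$ is an ideal of $\cla$. By (\ref{qs}), the quotient is the unitization of the inductive limit of the algebras $\IC[N_j]$ under the maps $x\mapsto xp_{G_{j+1}}$. The range of each of these maps is an ideal, so the limit is a $c_0$-direct sum of matrix algebras. This gives the last assertion. \qed

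Now enumerate the operators of both kinds as $T^{(r)}:\clh_+^{(r)}\to\clh_-^{(r)}$, $r\ge1$. Put $\clh^{(r)}=\clh_+^{(r)}\oplus\clh_-^{(r)}$ and $\clh=\bigoplus_r\clh^{(r)}$. We call the $\clh^{(r)}$ the blocks. The representation of $\clm$ on $\clh$ is faithful and normal, so $\cla''=\clm$. Choose numbers $c_r$ with
$$c_r\ge\|T^{(r)}\|^2,\qquad c_r\ge1+(2^r\dim\clh^{(r)})^r,\qquad c_{r+1}\ge c_r+2,$$
and define
$$D=\bigoplus_rD_r,\qquad D_r=\begin{pmatrix}c_r&T^{(r)*}\\T^{(r)}&-c_r\end{pmatrix}+Z_r .$$
Here $Z_r$ is a self-adjoint degree preserving operator of norm at most $\frac14$, chosen so that $D_r$ has simple spectrum. It exists because the displayed matrix preserves degrees, and so has an orthonormal basis of homogeneous eigenvectors.

\begin{thm}\label{triple}
$(\cla^\infty,\clh,D)$ is a regular spectral triple satisfying {\rm (S)} and {\rm (M)}. In fact $\cla^\infty=\{x\in\cla'':L(x)<\infty\}$. The operator $D$ has simple spectrum, and $|D|^{-s}$ is of trace class for every $s>0$. The algebra $\cla$ is AF, and all its irreducible representations are finite dimensional.
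\end{thm}

\pf With $T=T^{(r)}$ we have $(D_r-Z_r)^2=c_r^2+{\rm diag}(T^*T,TT^*)$. So the spectrum of $|D_r|$ lies in $[c_r-\frac14,c_r+\frac34]$. These intervals are disjoint, so $D$ has simple spectrum. The second condition on $c_r$ gives the summability.

For $a\in\clm$ we have $\sup_r\|[D_r-Z_r,a]\|=L_0(a)$. By Lemma \ref{range},
$$\|[Z_r,a]\|\le\tfrac12\|a-a_\infty1\|\le\tfrac12L_0(a).$$
Hence $L(a)$ is finite exactly when $L_0(a)$ is, and in that case $\frac12L_0(a)\le L(a)\le\frac32L_0(a)$. This gives the description of $\cla^\infty$, and with it (S). Proposition \ref{compact} gives (M) and the assertions about $\cla$.

Finally, $|D|-\bigoplus_rc_r$ is bounded and block diagonal. So $[|D|,\cdot\,]$ is a bounded derivation of the algebra of all bounded block diagonal operators. That algebra contains $\cla^\infty$ and $[D,\cla^\infty]$, which proves regularity. \qed

\section{$QISO^+$ without a $C^*$-action}

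We keep the spectral triple of Theorem \ref{triple}. Let $(e_i)$ be an orthonormal basis of eigenvectors of $D$. Each $e_i$ lies in a single block and is homogeneous, say of degree $g_i\in\Gamma$.

For a quotient map $\theta:\Gamma\to N$, put $U_\theta e_i=e_i\ot\theta(g_i)$. For a state $\phi$ of $C^*(N)$, the map $(\id\ot\phi)\ad_{U_\theta}$ fixes $a_\infty$ and replaces $a_n$ by $\sum_s\phi(s)a_n^{[s]}$. So it preserves $\clm$, and $(C^*(N),U_\theta)$ is an object of ${\bf Q}'(D)$.

Since $D$ has simple spectrum, any object $(\cls,U)$ of ${\bf Q}'(D)$ has the form $Ue_i=e_i\ot u_i$, with unitaries $u_i$ satisfying $\Delta(u_i)=u_i\ot u_i$. Thus
$$\ad_U(|e_i\rangle\langle e_k|)=|e_i\rangle\langle e_k|\ot u_iu_k^*.$$
Every $R$ commuting with $D$ is diagonal in this basis, so $\ad_U$ preserves $\tau_R$. Consequently
\begin{equation}\label{cats}
{\bf Q}'_R(D)={\bf Q}'(D)\quad\mbox{for every }R.
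\end{equation}

\begin{lmma}\label{ghost}
Let $a\in\cla$ with $a_\infty=0$. Then $\|a_n^{[g]}\|\to0$ as $n\to\infty$, for every $g\in\Gamma$.
\end{lmma}

\pf By Proposition \ref{compact} it suffices to treat the $\theta_j$-components of $q$. For these, $a_n^{[g]}$ has at most one nonzero entry in each row and column. Its entries are bounded by $\max_x\mu_n(x)\le|N_{n-2}|^{-1}$. \qed

\begin{lmma}\label{far}
Let $(\cls,U)$ be an object of ${\bf Q}'(D)$ which has a morphism to $(C^*(N),U_\theta)$ for every finite quotient $\theta:\Gamma\to N$. Then the distance from $\ad_U(q)$ to $\cla\ot\cls$ is at least $\frac12$.
\end{lmma}

\pf The morphisms send $u_i$ to $\theta(g_i)$, and $\Gamma$ is residually finite. Therefore
\begin{equation}\label{resfin}
u_iu_k^*=u_{i'}u_{k'}^*\quad\mbox{implies}\quad g_ig_k^{-1}=g_{i'}g_{k'}^{-1}.
\end{equation}
Consider the contraction $\Psi(z)=(\id\ot h)(\widetilde U^*z\widetilde U)$, from the adjointable operators on $\clh\ot\cls$ to $\clb(\clh)$. It commutes with compression to each block, and $\Psi(\ad_U(q))=q$. For $a\in\clm$ and $x\in\cls_0$,
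$$\langle e_i,\Psi(a\ot x)e_k\rangle=\langle e_i,ae_k\rangle\,h(u_i^*xu_k).$$

If $x$ is a coefficient of an irreducible representation $\pi$, then $u_i^*xu_k$ is a coefficient of the irreducible representation $u_i^*\pi u_k$. The latter is trivial only if $\pi$ is the one dimensional representation $u_iu_k^*$. This has two consequences for any $x\in\cls_0$. First, $\Psi(1\ot x)=h(x)1$. Secondly, by (\ref{resfin}), there is a finite set $X\subset\Gamma$ such that $h(u_i^*xu_k)=0$ unless $g_ig_k^{-1}\in X$. Hence
$$\Psi(a\ot x)=\sum_{g\in X}\Psi(a^{[g]}\ot x).$$
If $a\in\cla$ and $a_\infty=0$, then by Lemma \ref{ghost} the norm of this operator on the block of $T_n$ tends to $0$ as $n\to\infty$.

It follows that for each $z\in\cla\ota\cls_0$ there is a scalar $c$ such that the norm of $\Psi(z)-c$ on the block of $T_n$ tends to $0$. On each of these blocks $q$ is a projection different from $0$ and $1$, so its distance from the scalars is $\frac12$. Thus $\|\ad_U(q)-z\|\ge\|q-\Psi(z)\|\ge\frac12$. \qed

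\begin{thm}\label{main}
For the spectral triple of Theorem \ref{triple}, $QISO^+(D)$ exists and equals $QISO^+_R(D)$ for every $R$. Let $\alpha=\ad_U$, where $U$ is the universal representation. Then:
\begin{itemize}
\item[(i)] $(\id\ot\phi)\circ\alpha$ preserves both $\cla^\infty$ and $\cla$, for every state $\phi$;
\item[(ii)] $\alpha$ is not a $C^*$-action, and does not even map $\cla$ into $\cla\ot QISO^+(D)$;
\item[(iii)] $QISO^+(D)$ is not a matrix quantum group.
\end{itemize}
\end{thm}

\pf The first assertion follows from (\ref{cats}) and the existence theorem of \cite{BG1}.

The map $(\id\ot\phi)\circ\alpha$ is a contraction which commutes with multiplication by $e^{itD}$ on either side, so it does not increase $L$. It maps $\cla^\infty$ into $\cla''$. The description of $\cla^\infty$ in Theorem \ref{triple} now gives (i).

The universal object satisfies the hypothesis of Lemma \ref{far}, which gives (ii).

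For (iii), let $\Lambda$ be the group generated by those $u_iu_k^*$ for which $\langle e_i,ae_k\rangle\ne0$ for some $a\in\cla^\infty$. The dense Hopf algebra of $QISO^+(D)$ is $\IC[\Lambda]$. The morphism to $(C^*(\Gamma),U_{\id})$ maps $\Lambda$ onto a subgroup of $\Gamma$ which contains every $g$ with $q^{[g]}\ne0$. Since $\xi_n$ vanishes nowhere on $S_n$, this subgroup contains every $S_n$, and so equals $\Gamma$. As $\Gamma$ has the quotient $\Omega$, the group $\Lambda$ is not finitely generated. \qed

\begin{crlre}\label{wang}
For the same spectral triple, the full subcategory of ${\bf Q}'(D)$, or of any ${\bf Q}'_R(D)$, formed by the objects for which $\ad_U$ is a $C^*$-action has no universal object.
\end{crlre}

\pf Let $\theta:\Gamma\to N$ be a finite quotient. For $a\in\cla^\infty$ we have finite sums $a=\sum_sa^{[s]}$ and $\ad_{U_\theta}(a)=\sum_sa^{[s]}\ot s$, and $a^{[s]}\in\cla^\infty$ by (\ref{comp}). So $\ad_{U_\theta}$ is a $C^*$-action. A universal object of the subcategory would therefore satisfy the hypothesis of Lemma \ref{far}, and then it could not belong to the subcategory. \qed

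\section{Cases of automatic continuity}

In this section $(\cla^\infty,\clh,D)$ is any spectral triple satisfying (S) and (M).

For a CQG $\cls$, let $\cln$ be the von Neumann algebra generated in the GNS representation of $h$. A linear functional $\phi$ on $\cls_0$ is a completely bounded multiplier if $\Theta_\phi=(\id\ot\phi)\Delta$ extends to a normal completely bounded map of $\cln$. With the norm $\|\phi\|_{cb}=\|\Theta_\phi\|_{cb}$, the multipliers form the dual of a Banach space completion of $\cls_0$. Call $\phi$ finitely supported if it vanishes on the coefficients of all but finitely many irreducible representations. The dual of $\cls$ has the {\it approximation property} if $\epsilon$ is in the weak$^*$ closure of the finitely supported multipliers (see \cite{HK} for groups and \cite{DKV} in general). This holds for all coamenable CQGs, and in particular for compact groups.

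The conditional expectation argument for (b) below is modelled on the nondegeneracy of coactions of discrete groups, due to Baaj and Skandalis \cite{BS}. The reduction of (c) to the Kac case is known (see \cite{Hua}).

\begin{thm}\label{positive}
Assume {\rm (S)} and {\rm (M)}, and let $(\cls,U)$ be an object of ${\bf Q}'(D)$. Then $\ad_U$ is a $C^*$-action on $\cla$ in each of the following cases:
\begin{itemize}
\item[(a)] the dual of $\cls$ has the approximation property;
\item[(b)] the irreducible representations of $\cla$ have bounded dimension, and the subalgebra $\clq\subset\cls$ is of Kac type;
\item[(c)] $\cla$ is commutative.
\end{itemize}
\end{thm}

\pf Write $\alpha=\ad_U$ and $\cla_0=\{a\in\cla:\alpha(a)\in\cla\ota\cls_0\}$. This is a $*$-algebra on which $\alpha$ is a Hopf algebraic coaction, so it suffices to show that it is dense in $\cla$. The matrix coefficients of $\alpha(x)$ between eigenvectors of $D$ always lie in $\cls_0$. Hence $\cla_0$ is unchanged on passing to the reduced version of $\cls$, and we assume $\cls\subset\cln$.

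Now $\alpha$ is a normal action on $\clb(\clh)$ which restricts to $\cla''$. For a normal action on a von Neumann algebra ${\cal P}$, the set $\alpha({\cal P})(1\ot\cln)$ is weak$^*$ total in ${\cal P}\bar\ot\cln$ (see \cite{KS}). It follows that ${\cal P}_0=\{x\in{\cal P}:\alpha(x)\in{\cal P}\ota\cls_0\}$ is weak$^*$ dense in ${\cal P}$, because a normal functional $\omega$ vanishing on ${\cal P}_0$ satisfies $(\omega\ot\id)\alpha=0$. For a multiplier $\phi$ and $x\in{\cal P}_0$ we have $(\id\ot\Theta_\phi)\alpha(x)=\alpha((\id\ot\phi)\alpha(x))$. Therefore
$$\alpha_\phi=\alpha^{-1}\circ(\id\ot\Theta_\phi)\circ\alpha$$
is a well defined normal map of $\clb(\clh)$ which preserves $\cla''$ and has norm at most $\|\phi\|_{cb}$. For $\phi\in\cls^*$ it is the usual slice, and $\|\phi\|_{cb}\le\|\phi\|$.

The map $\alpha_\phi$ commutes with multiplication by $e^{itD}$, so $L(\alpha_\phi(x))\le\|\phi\|_{cb}L(x)$. By (S) it preserves $\cla$. Consequently $\alpha_\phi(\cla)\subset\cla_0$ when $\phi$ is finitely supported.

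Fix $a\in\cla^\infty$. By (M), the set $O=\{\alpha_\phi(a):\|\phi\|_{cb}\le1\}$ is relatively compact in $\cla$. Each matrix coefficient of $\alpha_\phi(a)$ between eigenvectors is the value of $\phi$ at a fixed element of $\cls_0$. So $\phi\mapsto\alpha_\phi(a)$ is continuous from the weak$^*$ topology of the unit ball to the norm topology. By the Krein--\v Smulian theorem, for each $\omega\in\cla^*$ the functional $\phi\mapsto\omega(\alpha_\phi(a))$ is weak$^*$ continuous on the space of multipliers, and likewise on $\cls^*$.

(a) If $\omega$ vanishes on $\cla_0$, this functional vanishes at all finitely supported $\phi$, and hence at $\epsilon$. So $\omega(a)=0$. By the Hahn--Banach theorem $a\in\overline{\cla_0}$.

(b) Let $d$ bound the dimensions, and let $\varepsilon>0$. As $\cla$ is nuclear, there is a finite rank map $\sum_i\omega_i(\cdot)a_i$ on $\cla$ which is within $\varepsilon$ of the identity on $O$. By the above there are $x_i\in\cls$ with $\omega_i(\alpha_\phi(a))=\phi(x_i)$ for all $\phi\in\cls^*$. They lie in $\clq$, because $\alpha_\phi(a)=0$ if $\phi$ vanishes on $\clq$. All slices of $\alpha(a)-\sum_ia_i\ot x_i$ by contractive normal functionals on $\cln$ have norm at most $\varepsilon$. Since $\cla''$ is a direct sum of algebras of $k\times k$ matrices over commutative von Neumann algebras, with $k\le d$, this element has norm at most $d\varepsilon$. After a small perturbation we have $x_i\in\clq_0$ and
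\begin{equation}\label{approx}
\Big\|\alpha(a)-\sum_ia_i\ot x_i\Big\|\le(d+1)\varepsilon .
\end{equation}

Let $\Delta^\sharp$ be the trace preserving conditional expectation of $\clq''\bar\ot\clq''$ onto $\Delta(\clq'')$, followed by $\Delta^{-1}$. By the orthogonality relations, $\Delta^\sharp(y\ot x_i)=\Theta_{\phi_i}(y)$, where $\phi_i=h(x_i\kappa(\cdot))$ is finitely supported. So the contraction $(\id\ot\Delta^\sharp)(\alpha\ot\id)$ fixes $\alpha(a)$ and sends $a_i\ot x_i$ to $\alpha(\alpha_{\phi_i}(a_i))$. As $\alpha$ is isometric, (\ref{approx}) shows that $a$ is within $(d+1)\varepsilon$ of $\sum_i\alpha_{\phi_i}(a_i)\in\cla_0$.

(c) Averaging a faithful normal state of $\cla''$ by $h$ gives a faithful invariant state. An orthonormal basis $(f_i)$, for this state, of a finite dimensional subcomodule of $(\cla'')_0$ yields a unitary matrix $(v_{ik})$ of coefficients. By commutativity $(f_i^*)$ is also orthonormal, so $(v_{ik}^*)$ is unitary too. Thus $\kappa^2$ fixes the $v_{ik}$. These elements generate $\clq$, since $(\cla'')_0$ is weak$^*$ dense in $\cla''$. So $\clq$ is of Kac type and (b) applies. \qed

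\begin{rmrk}
By (a), every compact group of orientation preserving isometries of the triple in Theorem \ref{triple} acts continuously. In contrast with \cite{BG2}, the failure in Theorem \ref{main} is therefore a purely quantum one. Also, $QISO^+_I(D)$ is always of Kac type. So under {\rm (S)} and {\rm (M)} it has a $C^*$-action whenever the irreducible representations of $\cla$ have bounded dimension, and Theorem \ref{main} shows that `bounded' cannot be replaced by `finite'. We have not determined whether the Kac hypothesis in (b) can be dropped, or exactly which CQGs satisfy the conclusion of (a).
\end{rmrk}

\end{document}
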